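# A short proof of the oracle inequality for least squares estimation of a hidden transition density

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider a stationary real Markov chain $(X_i)$ seen through $Y_i=X_i+\varepsilon_i$, where the noise is ordinary smooth with known law. Lacour (2008a) estimates the transition density by penalized least squares and states an oracle inequality for the $L^2$ risk. We give a short, self-contained proof of this inequality. It uses neither coupling nor Talagrand's inequality, and the estimator is analysed pathwise from a single deviation bound. The result holds with smaller constants and under weaker conditions on the mixing rate, the noise and the wavelets.

## 1. Introduction

We observe

$$Y_i=X_i+\varepsilon_i,\qquad i=1,\dots,n+1, \tag{1}$$

where $(X_i)$ is a real Markov chain and the $\varepsilon_i$ are i.i.d. and independent of the chain. The unknown is the transition density $\Pi$ of $(X_i)$.

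Clémençon (2003) treats this problem by wavelet thresholding, and Lacour (2008b) by a quotient of two deconvolution estimators. Lacour (2008a) minimizes a least squares contrast and selects the model by penalization, in the manner of Barron et al. (1999). Her Theorem 1 says that the selected estimator achieves the best compromise between bias and penalty, up to a constant factor and a term $C'/n$.

The original proof is long. It uses Berbee's coupling, three applications of Talagrand's inequality in the form of Klein and Rio (2005), a variance inequality of Viennet (1997), and a separate study of the empirical norm following Baraud et al. (2001). Talagrand's inequality is still the tool in recent work on related estimators, such as Comte and Marie (2024). We know of no other proof of the theorem.

Our proof rests on two observations. First, the fluctuations of the empirical Gram matrix are of smaller order than the penalty. We can therefore add them to the main stochastic error with an arbitrarily large weight, at no cost in the penalty. One bound then controls the empirical process, the invertibility of the Gram matrix and the exceptional event. Second, the part of the error due to the chain is so much smaller than the penalty that a fourth moment is enough to sum it over the models. No blocking or coupling is needed.

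We keep from Lacour (2008a,b) the conditioning on the chain and the separation of odd and even indices. The comparison of penalized contrasts is the usual one in model selection. Our two probabilistic lemmas are of known types, and both are proved in full. Lemma 2 is a Bernstein inequality for vectors (see Janz (2026) for recent general results). Its proof follows a smooth function of the norm along the partial sums, in the spirit of Pinelis (1994) and Rakhlin and Sridharan (2015). Lemma 3 is the classical fourth moment computation for mixing sequences (Billingsley (1968), Rio (2000)).

Section 2 lists the assumptions and Section 3 recalls the estimator. Section 4 states the theorem and the deviation bound behind it. Section 5 contains the proofs.

## 2. Study framework

### 2.1. Notations

We write $\|\cdot\|$ for the $L^2$ norm on $\mathbb R$ or $\mathbb R^2$, and $|\cdot|$ for the Euclidean norm of a vector or the Frobenius norm of a matrix. The Fourier transform is $t^*(u)=\int e^{-ixu}t(x)dx$, and $(s\otimes t)(x,y)=s(x)t(y)$.

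As in Lacour (2008a), the estimation set is $A=[0,1]^2$, and $\|\cdot\|_A$ is the norm of $L^2(A)$. With $f$ the density of $X_1$, we put

$$\langle S,T\rangle_f=\iint_A S(x,y)T(x,y)f(x)\,dxdy,\qquad \|T\|_f^2=\langle T,T\rangle_f .$$

The letter $c$ denotes constants that may change from line to line. They depend only on the noise, the family of projection spaces and the quantities in H3–H5 below. They never depend on $n$, on the model or on the penalty.

### 2.2. Assumptions on noise

**H1** The density $q$ of $\varepsilon_1$ is known and bounded, and $|q^*(u)|\ge k_0(1+u^2)^{-\gamma/2}$ for all $u$, with $k_0,\gamma>0$.

A bounded density is square integrable, hence so is $q^*$. Thus **H1 forces $\gamma>1/2$**.

### 2.3. Assumptions on the chain

**H2** The chain is stationary, with marginal law $\mu(dx)=f(x)dx$.

**H3** On $[0,1]$ we have $0<f_0\le f\le f_1<\infty$, where $f_1=\|f\|_{\infty,[0,1]}$.

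**H4** $\|\Pi\|_A<\infty$.

**H5** The coefficients $\beta_k=\int\|P^k(x,\cdot)-\mu\|_{TV}\,\mu(dx)$, where $P^k$ is the $k$-step kernel, satisfy $\sum_{k\ge1}k\beta_k<\infty$.

These follow from the assumptions with the same names in Lacour (2008a). There $\Pi$ is bounded on $A$, and the mixing is geometric or satisfies $\beta_k\le k^{-\theta}$ with $\theta>8$. Here $\theta>2$ is enough.

## 3. Estimation procedure

### 3.1. Projection spaces

In Lacour (2008a), the model $\mathbb S_m$, $m\ge J$, is spanned by the tensor product wavelets $\varphi_{jk}\otimes\varphi_{jl}$ on $A$ of levels $J\le j\le m$. Let $\mathcal E_m$ be the span of the father wavelets of level $m+1$. We use only the following properties.

**S1** The spaces $\mathbb S_m$ increase with $m$, and $\dim\mathbb S_m=D_m^2$ with $2^m\le D_m\le2^{m+1}$.

**S2** $\mathbb S_m\subset\mathcal E_m\otimes\mathcal E_m$. With $h=2^{m+1}$, the space $\mathcal E_m$ has an orthonormal basis $(e_k)$ of at most $h$ functions supported in $[0,1]$. They have the form $e_k(x)=h^{1/2}\varphi(hx-k)$, where the $k$ are distinct integers and $\varphi$ ranges over a fixed finite set.

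**S3** Each of these $\varphi$ satisfies $|\varphi^*(u)|\le k_3(1+u^2)^{-r/2}$, for some $r>\gamma+1$.

**Remark 1.** *S3 is inequality (4) of Lacour (2008a), used there with $r>2\gamma+3/2$ for all the wavelets, edge functions included. We state it as a hypothesis because it forces the basis functions to vanish at $0$ and $1$. It therefore fails for edge functions that reproduce constants, such as the unmodified ones of Cohen et al. (1993). With those, the contrast is not even defined for a Laplace noise. S1–S3 hold, for instance, when $\mathcal E_m$ is spanned by the level $m+1$ translates of a smooth enough Daubechies father wavelet that are supported in $[0,1]$, $\mathbb S_m=\mathcal E_m\otimes\mathcal E_m$, and $J$ is large enough.*

The deconvolution operators are

$$v_t(x)=\frac1{2\pi}\int e^{ixu}\frac{t^*(u)}{q^*(-u)}\,du,\qquad V_{s\otimes t}=v_s\otimes v_t,\qquad Q_T=v_{\int T(\cdot,y)dy},$$

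where $V$ is extended by linearity.

**Lemma 1.** *Let $s,t\in\mathcal E_m$, $T\in\mathbb S_m$ and $D=D_m$. The integrals defining $v_t$ and $v_{st}$ converge absolutely, and*

$$\|t\|_\infty\le cD^{1/2}\|t\|,\qquad \|v_t\|_\infty\le cD^{\gamma+1/2}\|t\|,\qquad \|v_{st}\|_\infty\le cD^{\gamma+1}\|s\|\|t\|, \tag{2}$$

$$\|V_T\|\le cD^{2\gamma}\|T\|. \tag{3}$$

Let $(\omega_\lambda)$ be an orthonormal basis of $\mathbb S_m$. By (3), the known constant

$$\Phi^2=\sup_{m\ge J}\ D_m^{-(4\gamma+2)}\sum_\lambda\|V_{\omega_\lambda}\|^2$$

is finite. We set $\Lambda=\Phi^2\|q\|_\infty^2$.

### 3.2. Construction of the contrast

Since $\mathbb E e^{iu\varepsilon_1}=q^*(-u)$, Fubini's theorem gives, for the functions considered in Lemma 1,

$$\mathbb E v_{st}(x+\varepsilon_1)=s(x)t(x),\qquad \mathbb EV_T(x+\varepsilon_1,x'+\varepsilon_2)=T(x,x'). \tag{4}$$

Hence, on each $\mathbb S_m$, the forms

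$$\Psi_n(S,T)=\frac1n\sum_{i=1}^nQ_{ST}(Y_i),\qquad \ell_n(T)=\frac1n\sum_{i=1}^nV_T(Y_i,Y_{i+1})$$

have expectations $\langle S,T\rangle_f$ and $\langle T,\Pi\rangle_f$. The contrast is $\gamma_n(T)=\Psi_n(T,T)-2\ell_n(T)$.

### 3.3. Definition of the estimator

Put $G_m=[\Psi_n(\omega_\lambda,\omega_{\lambda'})]_{\lambda,\lambda'}$ and $Z_m=[\ell_n(\omega_\lambda)]_\lambda$. Let $\Gamma_m$ be the event that all eigenvalues of $G_m$ are at least $2f_0/3$. On $\Gamma_m$, the estimator $\hat\Pi_m$ is the minimizer of $\gamma_n$ over $\mathbb S_m$, and its coordinates are $G_m^{-1}Z_m$. Off $\Gamma_m$, it is $0$.

The set of models is $\mathcal M_n=\{m\ge J: D_m^{4\gamma+2}\le n\}$, assumed nonempty. Finally,

$$\hat m\in\arg\min_{m\in\mathcal M_n}\{\gamma_n(\hat\Pi_m)+\mathrm{pen}(m)\},\qquad \tilde\Pi=\hat\Pi_{\hat m}\,\mathbf 1_{\{\|\hat\Pi_{\hat m}\|\le\sqrt n\}}.$$

## 4. Result

### 4.1. Risk and rate of convergence

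Write $d_A(\Pi,\mathbb S_m)=\inf_{T\in\mathbb S_m}\|\Pi-T\|_A$.

**Theorem 1.** *Assume H1–H5 and S1–S3, and take*

$$\mathrm{pen}(m)=K\frac{D_m^{4\gamma+2}}n\quad\text{with}\quad K\ge120\,\Phi^2\|q\|_\infty^2f_0^{-1}.$$

*There is a constant $C'$, independent of $n$ and $K$, such that*

$$\mathbb E\|\tilde\Pi-\Pi\|_A^2\le\inf_{m\in\mathcal M_n}\Big\{\Big(2+36\frac{f_1}{f_0}\Big)d_A^2(\Pi,\mathbb S_m)+\frac{12}{f_0}\mathrm{pen}(m)\Big\}+\frac{C'}n .$$

This contains Theorem 1 of Lacour (2008a). The assumptions are weaker, and the condition $\gamma>3/4$ is removed. Both leading constants are at most the constant obtained there,

$$\max\big(2+72f_0^{-1}f_1(1+2\|\Pi\|_A^2),\ 12f_0^{-1}(1+2\|\Pi\|_A^2)\big).$$

The range of $K$ is also larger. Indeed, the constant $\Phi_1$ of that paper is by definition such that $\sum_k\|v_{\varphi_{jk}}\|^2\le\Phi_12^{j(2\gamma+1)}$, the sum running over all functions of level $j$. So $\sum_\lambda\|V_{\omega_\lambda}\|^2\le\Phi_1^2\sum_{j\le m}2^{j(4\gamma+2)}$, and $\Phi^2\le\Phi_1^2/(1-2^{-4\gamma-2})$. Theorem 1 thus applies whenever

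$$K\ge C(\gamma)\Phi_1^2\|q\|_\infty^2f_0^{-1},\qquad C(\gamma)=120/(1-2^{-4\gamma-2}).$$

The original proof has $144$ in place of $120$.

**Corollary 1.** *If moreover $d_A(\Pi,\mathbb S_m)=O(D_m^{-\alpha})$ for some $\alpha>0$, then $\mathbb E\|\tilde\Pi-\Pi\|_A^2=O(n^{-2\alpha/(2\alpha+4\gamma+2)})$.*

To see this, take in Theorem 1 the largest $m$ with $D_m\le n^{1/(2\alpha+4\gamma+2)}$, and use $D_{m+1}\le4D_m$.

### 4.2. Sketch of proof of Theorem 1

Two random variables carry all the stochastic error in model $m$. Define the vector and the matrix

$$z_m(y,y')=[V_{\omega_\lambda}(y,y')]_\lambda,\qquad g_m(y)=[v_{e_ke_l}(y)]_{k,l},$$

and put

$$\xi_m=\Big|\frac1n\sum_{i=1}^nz_m(Y_i,Y_{i+1})-\mathbb Ez_m(Y_1,Y_2)\Big|,\qquad \delta_m=\Big|\frac1n\sum_{i=1}^ng_m(Y_i)-\mathbb Eg_m(Y_1)\Big| .$$

For $S,T\in\mathbb S_m$,

$$|\ell_n(T)-\langle T,\Pi\rangle_f|\le\xi_m\|T\|,\qquad|\Psi_n(S,T)-\langle S,T\rangle_f|\le\delta_m\|S\|\|T\|. \tag{5}$$

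The first bound is the Cauchy–Schwarz inequality. For the second, write $S=\sum_ls_l\otimes e_l$ and $T=\sum_lt_l\otimes e_l$ with $s_l,t_l\in\mathcal E_m$. Then $Q_{ST}=\sum_lv_{s_lt_l}$, so the difference is at most $\delta_m\sum_l\|s_l\|\|t_l\|\le\delta_m\|S\|\|T\|$.

**Proposition 1.** *For each $L>0$ there is a random variable $\rho\ge0$, with $\mathbb E\rho\le c_L$, such that*

$$(\xi_m+L\delta_m)^2\le\frac{20\Lambda D_m^{4\gamma+2}+\rho}n\qquad\text{for all }m\in\mathcal M_n .$$

*The constant $c_L$ does not depend on $n$.*

The point is that the factor $20\Lambda$ does not depend on $L$. We take $L$ large, and the rest of the argument is deterministic. If $\rho\le n$, every $\delta_m$ is small, so $\Psi_n$ is coercive and penalized contrasts can be compared. If $\rho>n$, the definition of $\Gamma_m$ bounds the whole loss by $c\rho/n$.

**Remark 2.** *The proof of Proposition 2 in Lacour (2008a) passes from a pathwise inequality on $\Psi_n$ to the same inequality on its conditional expectation given the chain. This step leaves out the noise in the Gram matrix. Here that noise is part of $\delta_m$.*

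## 5. Detailed proofs

### 5.1. Proof of Lemma 1

This is the usual inverse inequality for wavelet spaces (see Meyer (1990)). Let $w(u)=(1+|u|/h)^\gamma$. We first show that, for $t\in\mathcal E_m$,

$$\|wt^*\|_{L^p}\le c\,h^{1/p-1/2}\|t\|,\qquad p=1,2. \tag{6}$$

Since there are finitely many $\varphi$, we may assume that $t=\sum_ka_ke_k$ involves only one. Then $t^*(hu)=h^{-1/2}B(u)\varphi^*(u)$ with $B(u)=\sum_ka_ke^{-iku}$. On each period $[2\pi j,2\pi(j+1)]$, the integral of $|B|^p$ is at most $2\pi\|t\|^p$. So by S3,

$$\|wt^*\|_{L^p}^p=h^{1-p/2}\int|B(u)|^p(1+|u|)^{p\gamma}|\varphi^*(u)|^pdu\le c\,h^{1-p/2}\|t\|^p\sum_{j\in\mathbb Z}(1+|j|)^{p(\gamma-r)}.$$

The series converges because $r>\gamma+1$, which proves (6).

Now $w\ge1$, $h\le2D$, and $|q^*(-u)|^{-1}\le k_0^{-1}h^\gamma w(u)$ by H1. So (6) with $p=1$ gives the first two bounds of (2). Since $w(u+u')\le w(u)w(u')$ and $2\pi(st)^*$ is the convolution of $s^*$ and $t^*$,

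$$\|w(st)^*\|_{L^1}\le\|ws^*\|_{L^1}\|wt^*\|_{L^1}\le ch\|s\|\|t\|.$$

This gives the third bound. Finally, (6) with $p=2$ shows that $t\mapsto v_t$ has norm at most $cD^\gamma$ from $\mathcal E_m$ to $L^2(\mathbb R)$. Its tensor square $V$ thus has norm at most $cD^{2\gamma}$. ∎

### 5.2. Proof of Theorem 1

Apply Proposition 1 with $L=\max(\|\Pi\|_A,\ 3f_0^{-1}\sqrt{20\Lambda+1})$, and put $N_j=\xi_j+L\delta_j$. By the definition of $\mathcal M_n$,

$$N_j^2\le20\Lambda+\rho/n\qquad\text{for all }j\in\mathcal M_n. \tag{7}$$

Fix $m\in\mathcal M_n$. Let $\Pi_m$ be the orthogonal projection of $\Pi$ on $\mathbb S_m$ in $L^2(A)$, and let $d=\|\Pi-\Pi_m\|_A$. We prove the pathwise bound

$$\|\hat\Pi_{\hat m}-\Pi\|_A^2\le\Big(2+36\frac{f_1}{f_0}\Big)d^2+\frac{12}{f_0}\mathrm{pen}(m)+\frac{c\rho}n. \tag{8}$$

• *Case $\rho\le n$.* By (7) and the choice of $L$, we have $\delta_j\le f_0/3$ for all $j\in\mathcal M_n$. Then (5) and H3 give, for $T\in\mathbb S_j$,

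$$\Psi_n(T,T)\ge\|T\|_f^2-\tfrac13f_0\|T\|^2\ge\tfrac23\|T\|_f^2\ge\tfrac23f_0\|T\|^2 .$$

So every $\Gamma_j$ occurs, and $\gamma_n(\hat\Pi_{\hat m})+\mathrm{pen}(\hat m)\le\gamma_n(\Pi_m)+\mathrm{pen}(m)$.

Put $U=\hat\Pi_{\hat m}-\Pi_m$, which lies in $\mathbb S_j$ for $j=\max(m,\hat m)$. Expand $\gamma_n(\Pi_m+U)$. Then use (5) with $\|\Pi_m\|\le L$, followed by $2xy\le x^2/6+6y^2$ twice:

$$\begin{aligned}
\tfrac23\|U\|_f^2\le\Psi_n(U,U)&\le2\big[\ell_n(U)-\Psi_n(U,\Pi_m)\big]+\mathrm{pen}(m)-\mathrm{pen}(\hat m)\\
&\le2\langle U,\Pi-\Pi_m\rangle_f+2N_j\|U\|+\mathrm{pen}(m)-\mathrm{pen}(\hat m)\\
&\le\tfrac13\|U\|_f^2+6f_1d^2+6f_0^{-1}N_j^2+\mathrm{pen}(m)-\mathrm{pen}(\hat m).
\end{aligned}$$

Since $K\ge120\Lambda/f_0$, Proposition 1 gives $6f_0^{-1}N_j^2\le\mathrm{pen}(m)+\mathrm{pen}(\hat m)+6\rho/(f_0n)$. Therefore

$$f_0\|U\|^2\le\|U\|_f^2\le18f_1d^2+6\,\mathrm{pen}(m)+18\rho/(f_0n).$$

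As $\|\hat\Pi_{\hat m}-\Pi\|_A^2\le2d^2+2\|U\|^2$, this proves (8).

• *Case $\rho>n$.* Each $\hat\Pi_j$ is either $0$ or has coordinates $G_j^{-1}Z_j$ with $G_j\succeq\frac23f_0I$. In both cases, by (5),

$$\|\hat\Pi_j\|\le\frac3{2f_0}|Z_j|\le\frac3{2f_0}\big(f_1\|\Pi\|_A+\xi_j\big).$$

With (7), this gives $\|\hat\Pi_{\hat m}-\Pi\|_A^2\le c(1+\rho/n)\le2c\rho/n$. So (8) holds again.

• *Truncation.* If $\tilde\Pi\ne\hat\Pi_{\hat m}$, then $\|\hat\Pi_{\hat m}\|>\sqrt n$ and the loss of $\tilde\Pi$ is $\|\Pi\|_A^2$. This is at most $\|\hat\Pi_{\hat m}-\Pi\|_A^2$ when $\sqrt n\ge2\|\Pi\|_A$, and at most $4\|\Pi\|_A^4/n$ otherwise. So we always have

$$\|\tilde\Pi-\Pi\|_A^2\le\|\hat\Pi_{\hat m}-\Pi\|_A^2+4\|\Pi\|_A^4/n .$$

Taking expectations in (8) proves the theorem. ∎

### 5.3. Proof of Proposition 1

• *A bound for one function.* For a measurable $F:\mathbb R^2\to\mathbb R^d$, let

$$\nu_n(F)=n^{-1/2}\sum_{i=1}^n\big(F(Y_i,Y_{i+1})-\mathbb EF(Y_1,Y_2)\big).$$

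Suppose that $\tau,\sigma,b>0$ are such that, for all $x,x'$ and all $|u|\le1$, the vector $W=F(x+\varepsilon_1,x'+\varepsilon_2)$ satisfies

$$\mathbb E|W|^2\le\tau^2,\qquad\mathbb E\langle u,W\rangle^2\le\sigma^2,\qquad2|W|\le\sigma\sqrt n,\qquad|\mathbb EW|\le b. \tag{9}$$

Write $\bar F(x,x')=\mathbb EW$. Then

$$\nu_n(F)=\sum_{i\text{ odd}}\zeta_i+\sum_{i\text{ even}}\zeta_i+n^{-1/2}\sum_{i=1}^n\chi_i,$$

where

$$\zeta_i=n^{-1/2}\big(F(Y_i,Y_{i+1})-\bar F(X_i,X_{i+1})\big),\qquad \chi_i=\bar F(X_i,X_{i+1})-\mathbb E\bar F(X_1,X_2).$$

Given the chain, the $\zeta_i$ of a fixed parity are independent and centered, and by (9) they satisfy the hypotheses of Lemma 2. So each of the first two sums has norm at most $3\tau/2+\sigma R$, for some $R\ge0$ with $\mathbb Ee^R\le1+e^{5/2}$. Lemma 3 applies to the third sum. Altogether,

$$|\nu_n(F)|\le3\tau+\sigma R+bR', \tag{10}$$

with $R,R'\ge0$, $\mathbb ER'^4\le c$, and $\mathbb ER^p\le c_p$ for every $p\geq 1$.

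• *Application to $z_m$ and $g_m$.* Let $m\in\mathcal M_n$ and $D=D_m$. The squared norm of a linear form is the sum of its squared values on any orthonormal basis. So (2) gives, uniformly in $x$ and $y$,

$$\sum_ke_k(x)^2\le cD,\qquad\sum_kv_{e_k}(y)^2\le cD^{2\gamma+1},\qquad|g_m(y)|^2\le\sum_k cD^{2\gamma+2}\le cD^{2\gamma+3}.$$

By (4), $\bar g_m=[e_k(x)e_l(x)]_{k,l}$, whose norm is $\sum_ke_k(x)^2$. Hence

$$g_m\text{ satisfies (9) with }\quad\tau=\sigma=cD^{\gamma+3/2},\quad b=cD .$$

For $z_m$, we have $\bar z_m=[\omega_\lambda(x,x')]_\lambda$ by (4). Since $\mathbb S_m\subset\mathcal E_m\otimes\mathcal E_m$,

$$|\bar z_m|^2\le\sum_{k,l}e_k(x)^2e_l(x')^2\le cD^2,\qquad|z_m(y,y')|^2\le\sum_{k,l}v_{e_k}(y)^2v_{e_l}(y')^2\le cD^{4\gamma+2}\le cn .$$

The pair $(x+\varepsilon_1,x'+\varepsilon_2)$ has a density bounded by $\|q\|_\infty^2$. So $\mathbb EV_T(x+\varepsilon_1,x'+\varepsilon_2)^2\le\|q\|_\infty^2\|V_T\|^2$. We sum this over $T=\omega_\lambda$ to obtain $\tau$, and apply it with (3) to $T=\sum_\lambda u_\lambda\omega_\lambda$ to obtain $\sigma$. Hence

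$$z_m\text{ satisfies (9) with }\quad\tau=\sqrt\Lambda\,D^{2\gamma+1},\quad\sigma=cD^{2\gamma},\quad b=cD .$$

Let $\eta=\min(1,\gamma-1/2)>0$, so that both $2\gamma$ and $\gamma+3/2$ are at most $2\gamma+1-\eta$. Since $\sqrt n\,\xi_m=|\nu_n(z_m)|$ and $\sqrt n\,\delta_m=|\nu_n(g_m)|$, inequality (10) yields

$$\sqrt n\,(\xi_m+L\delta_m)\le3\sqrt\Lambda\,D^{2\gamma+1}+D^{2\gamma+1-\eta}R_m+DR_m'.$$

Here $\mathbb ER_m^p\le c_{p,L}$ for every $p\ge1$ and $\mathbb ER_m'^4\le c_L$, uniformly in $m$ and $n$.

• *Summation over the models.* Put $t=\Lambda D^{4\gamma+2}$. From $(x+y+z)^2\le2x^2+4y^2+4z^2$,

$$n(\xi_m+L\delta_m)^2\le18t+4D^{4\gamma+2-2\eta}R_m^2+4D^2R_m'^2 .$$

For $y\ge0$ and $p\ge1$ we have $y\le t+y^p/t^{p-1}$. We apply this to the second term with a fixed $p>(2\gamma+1)/\eta$, and to the third with exponent $2$. We obtain $n(\xi_m+L\delta_m)^2\le20t+\rho$, where

$$\rho=c\sum_{j\in\mathcal M_n}\Big(D_j^{4\gamma+2-2p\eta}R_j^{2p}+D_j^{2-4\gamma}R_j'^4\Big).$$

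Both exponents of $D_j$ are negative, and $D_j\ge2^j$. So $\mathbb E\rho\le c_L$. ∎

### 5.4. Technical lemmas

**Lemma 2.** *Let $\tau,\sigma>0$, and let $(\zeta_i)$ be at most $n$ independent centered random vectors of $\mathbb R^d$. Assume that $|\zeta_i|\le\sigma$, $\mathbb E|\zeta_i|^2\le\tau^2/n$, and $\mathbb E\langle u,\zeta_i\rangle^2\le\sigma^2/n$ for all $|u|\le1$. Then*

$$\mathbb E\exp\Big(\frac{|\sum_i\zeta_i|-3\tau/2}\sigma\Big)\le e^{5/2}.$$

*Proof of Lemma 2:* The function $\psi(s)=(\tau^2+|s|^2)^{1/2}$ is convex and $1$-Lipschitz. Fix $s$, and put $u=\nabla\psi(s)=s/\psi(s)$ and $\Delta=\psi(s+\zeta_i)-\psi(s)$. Then $|u|\le1$, $|\Delta|\le\sigma$, and

$$0\le\Delta-\langle u,\zeta_i\rangle\le\frac{|\zeta_i|^2}{2\tau}.$$

The lower bound is convexity. The upper bound is $\sqrt{a^2+x}\le a+x/(2a)$ with $a=\psi(s)\ge\tau$ and $x=2\langle s,\zeta_i\rangle+|\zeta_i|^2$. It follows that

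$$\mathbb E\Delta\le\frac\tau{2n},\qquad\mathbb E\Delta^2\le2\,\mathbb E\langle u,\zeta_i\rangle^2+\frac{\mathbb E|\zeta_i|^4}{2\tau^2}\le\frac{5\sigma^2}{2n}.$$

Since $e^x\le1+x+x^2$ for $|x|\le1$, we get, for every $s$,

$$\mathbb Ee^{\psi(s+\zeta_i)/\sigma}\le e^{\psi(s)/\sigma}\exp\Big(\frac\tau{2n\sigma}+\frac5{2n}\Big).$$

Integrating out the $\zeta_i$ one at a time and using $\psi(0)=\tau$ gives $\mathbb Ee^{\psi(\sum_i\zeta_i)/\sigma}\le e^{3\tau/(2\sigma)+5/2}$. The lemma follows because $\psi(s)\ge|s|$. ∎

**Lemma 3.** *Let $\bar F:\mathbb R^2\to\mathbb R^d$ be measurable with $|\bar F|\le b$, and let $\chi_i=\bar F(X_i,X_{i+1})-\mathbb E\bar F(X_1,X_2)$. Under H2 and H5, $\mathbb E|\sum_{i=1}^n\chi_i|^4\le cb^4n^2$, with $c$ independent of $d$.*

*Proof of Lemma 3:* Given $(X_s)_{s\le i}$, the sequence $(X_s)_{s\ge i+k}$ is the chain started from $P^k(X_i,\cdot)$, whereas an independent copy of it starts from $\mu$. So making these two pieces independent changes the expectation of a function bounded by $M$ by at most $2M\beta_k$.

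Expand the fourth power as a sum of products $\langle\chi_i,\chi_j\rangle\langle\chi_{i'},\chi_{j'}\rangle$. Each product is bounded by $16b^4$ and is linear in each of its four vectors. Order its indices as $i_1\le i_2\le i_3\le i_4$, and let $k=\max(i_2-i_1,\,i_4-i_3)$.

If $k\ge2$, one of $\chi_{i_1},\chi_{i_4}$ is separated from the other three vectors by $k-1$ steps of the chain. If it were independent of them, the product would have mean zero. So the mean of the product is at most $32b^4\beta_{k-1}$. With the convention $\beta_{-1}=\beta_0=1$, this bound also holds for $k\le1$.

At most $24n^2(2k+1)$ quadruples have a given value of $k$. Hence

$$\mathbb E\Big|\sum_{i=1}^n\chi_i\Big|^4\le768\,b^4n^2\sum_{k\ge0}(2k+1)\beta_{k-1},$$

and the series converges by H5. ∎
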